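\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\newcommand{\wo}{w_\circ}
\newcommand{\om}{\omega}

\begin{document}
\title{Injective and parabolic homomorphisms of finite Hecke monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A homomorphism from a finite Hecke monoid is injective as soon as it separates the longest element from the elements covered by it. Using this criterion, we list all injective fully supported homomorphisms into irreducible Hecke monoids of finite type, leaving aside only the dihedral domains $I_2(m)$, $m\ge5$. No connectedness is assumed, and the exceptional and non-crystallographic types are included. This proves the injectivity conjecture of Berenstein, Greenstein and Li, corrects their conjectural list of injective homomorphisms, and proves their conjecture on injective parabolic homomorphisms in the fully supported case.
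\end{abstract}
\maketitle

\section{Introduction and main results}

This paper describes the embeddings of one finite Hecke monoid into another and determines which of them are parabolic. For a Coxeter matrix $M$ over $I$, let $H(M)=(W(M),\star)$ be its Hecke monoid. Write $w_J$ for the longest element of $W_J$, and put $\wo=w_I$. Primes refer to the domain, which is always of finite type. By \cite[Theorem 1.5]{BGL}, a homomorphism $\phi:H(M')\to H(M)$ has the form $\phi(s'_i)=w_{K_i}$. Its \emph{support} $\bigcup K_i$ is of finite type, and $\phi$ is \emph{fully supported} if the support is $I$.

Berenstein, Greenstein and Li proved that light and homogeneous homomorphisms are parabolic \cite[Theorems 1.1, 1.2]{BGL}. They asked for a classification of the parabolic and of the injective homomorphisms. Their Theorem 1.4 lists the fully supported homomorphisms between irreducible classical types which are connected and injective on all parabolic submonoids of rank two. Which of these are injective, and what happens without connectedness, is the subject of a two-part conjecture in \cite[\S5.4]{BGL}. Our starting point is the following test.

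\begin{theorem}\label{crit}
A homomorphism $\phi:H(M')\to H(M)$ is injective if and only if $\phi(\wo's'_i)\ne\phi(\wo')$ for all $i\in I'$. In that case it is an embedding of Bruhat orders.
\end{theorem}

To state the classification, we number vertices as in \cite{Bou}; in $H_r$ the edge labelled $5$ joins $r-1$ and $r$. Given non-negative integers with sum $n$, cut $[1,n]$ into consecutive \emph{blocks} of these sizes. Let $\langle s,t\rangle$ be the set of $k$ such that $k$ and $k+1$ both lie in the union of the blocks numbered $s,\dots,t$. An exponent denotes repetition. Below $r\ge2$ and, unless stated otherwise, $1\le a,a'\le b$.

\begin{enumerate}
\item[(I)] $A_r\to A_{n-1}$. The blocks are $(a,b^{r-1},a')$, and $K_i=\langle i,i+1\rangle$.
\item[(II)] $B_r\to A_{n-1}$. The blocks are $(a,b^{r-1},e,b^{r-1},a')$ with $e\ge0$. Here $K_r=\langle r,r+2\rangle$, and $K_i=\langle i,i+1\rangle\cup\langle 2r+1-i,2r+2-i\rangle$ for $i<r$. For $r=2$ we allow all blocks $(a,b,e,b',a')$ with $1\le a,a'\le\min(b,b')$.
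\item[(III)] $B_r\to B_n$ with $c\ge0$, and $B_r\to D_n$ with $c\ge1$. The blocks are $(a,b^{r-1},c)$. Here $K_i=\langle i,i+1\rangle$ for $i<r$, and $K_r=[n-b-c+1,n]$.
\item[(IV)] $B_r\to D_n$, given by the formulas (III) with $c=0$, except that $K_r=\{n\}$ if $b=2$. Here either $b$ is even and $a\ge2$, or $r=2$, $b$ is odd and $a<b$.
\item[(V)] The unfoldings $F_4\to E_6$, $H_3\to D_6$, $H_4\to E_8$, and the following $(K_1,\dots,K_r)$:
\end{enumerate}
\[
\begin{array}{ll|ll}
A_2\to E_6&[1,5],\ [2,6]&B_2\to E_8&[1,7],\ [2,8]\\
B_2\to F_4&[1,3],\ [2,4]&B_3\to E_7&[1,5],\ [2,6],\ \{7\}\\
B_2\to E_6&I\setminus\{2\},\ [2,t]\quad(t=5,6)&F_4\to E_7&\{1\},\ \{3\},\ \{2,4,5\},\ [5,7]\\
B_2\to E_7&[1,t],\ [2,7]\quad(t=5,6)&F_4\to E_8&\{8\},\ \{7\},\ [2,6],\ [1,5]
\end{array}
\]

Let $Z(\phi_0)$ be the set of $k\in I$ such that $s_k$ commutes with the image of $\phi_0$. If $\delta:H(M')\to H(M_{Z(\phi_0)})$ is any homomorphism, then $w\mapsto\phi_0(w)\star\delta(w)$ is a homomorphism. We call it a \emph{decoration} of $\phi_0$. This extends the notion used in \cite[\S3.1]{BGL}.

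\begin{theorem}\label{main}
Let $M$ be irreducible of finite type. Let $M'$ have rank at least two and differ from $I_2(m)$, $m\ge5$. Up to diagram automorphisms, the injective fully supported homomorphisms $H(M')\to H(M)$ are exactly the isomorphisms and the decorations of the homomorphisms \textup{(I)--(V)}.
\end{theorem}

The families $\psi_{\boldsymbol\lambda}$, $\theta_{\boldsymbol\mu}$, $\eta_{\boldsymbol\nu}$ of \cite{BGL} are (I), (III) with codomain $B_n$, and (IV) together with one further case: $r\ge3$, $b$ even, $a=1$. We denote that case by (IV$'$); it is never injective. Thus part (a) of the conjecture in \cite[\S5.4]{BGL} is true. Part (b) is false, because of the family (II); see \S\ref{concl}.

Reducible codomains give almost nothing new.

\begin{theorem}\label{red}
Let $M'$ be irreducible of rank $r\ge3$. Let $\phi_1,\dots,\phi_t$ be the projections of a homomorphism $\phi:H(M')\to H(M)$ to the connected components of its support. If $M'\ne B_r$, then $\phi$ is injective if and only if some $\phi_s$ is. If $M'=B_r$, there is exactly one further way to be injective: one $\phi_s$ is a decoration of \textup{(IV$'$)}, and another separates $\wo's'_r$ from $\wo'$.
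\end{theorem}

Recall that $\phi$ is \emph{parabolic} if, for all $J'\subset K'\subset I'$, we have $\phi(w_{J'}w_{K'})=w_Jw_K$ with $K=\bigcup_{i\in K'}K_i$ and some $J\subset K$. It is \emph{homogeneous} if it is also a homomorphism of Coxeter groups.

\begin{theorem}\label{parab}
Let $M,M'$ be as in Theorem~\ref{main}. An injective fully supported homomorphism is parabolic if and only if, up to diagram automorphisms, it is homogeneous or is one of
\[
s'_1\mapsto w_{[1,n-1]},\quad s'_2\mapsto w_{[2,n]}\qquad(A_2\to A_n,\quad B_2\to B_n,\quad B_2\to D_n\text{ with $n$ even}),
\]
possibly followed by a homogeneous homomorphism.
\end{theorem}

This proves \cite[Conjecture 1.3]{BGL} for fully supported homomorphisms, the setting in which it was tested there. It also shows that no decorations are needed.

The connected classical homomorphisms of rank two were classified in \cite{BGL}, and the exceptional ones were announced there. We derive them again, since we need the disconnected and non-injective ones too. Homogeneous homomorphisms correspond to M\"uhlherr's admissible partitions \cite{Mue}. The members of the list with equal blocks, and the exceptional ones of higher rank, are modelled on relative Weyl groups \cite{Tits,Lus}. For analogous families of homomorphisms of Artin monoids see \cite{BGL2}. The proof of Theorem~\ref{crit} is a monoid version of the Frobenius property of $0$-Hecke algebras \cite{Fay}. The use of words in $0$ and $1$ comes from sorting networks \cite[\S5.3.4]{Knu}.

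\section{Preliminaries}

\subsection{Hecke monoids}
Two subsets of the Coxeter graph $\Gamma$ are \emph{orthogonal} if they are disjoint and no edge joins them. The opposition $k\mapsto k^*$ is defined by $\wo s_k\wo=s_{k^*}$. We use the following facts from \cite{He} and \cite[\S\S2, 3]{BGL}.

The product $x\star y$ is the Bruhat maximum of the elements $x_1y_1$ with $x_1\le x$, $y_1\le y$. It can be written both as $x_1y$ and as $xy_1$. Hence $\star$ and all homomorphisms preserve the Bruhat order, and
\begin{equation}\label{dual}
x\star y=\wo\iff x\ge\wo y^{-1}\iff y\ge x^{-1}\wo .
\end{equation}
The assignments $s'_i\mapsto w_{K_i}$ define a homomorphism if and only if, for all $i\ne j$, the alternating $\star$-product of $w_{K_i}$ and $w_{K_j}$ with $m'_{ij}$ factors is $w_{K_i\cup K_j}$. Homomorphisms commute with inversion. The parabolic projection $p_L$ sends $w_K$ to $w_{K\cap L}$, and $p_L(x)=w_L$ if and only if $w_L\le x$.

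For any $Z\subset I$, factoring $w_Z$ out of each $w_{L_s\cup Z}$ gives
\begin{equation}\label{len}
\ell(w_{L_1}\star\dots\star w_{L_t})\le\ell(w_Z)+\sum_s\big(\ell(w_{L_s\cup Z})-\ell(w_Z)\big).
\end{equation}

The \emph{unfoldings} $B_n\to A_{2n-1}$, $B_n\to D_{n+1}$, $F_4\to E_6$, $H_3\to D_6$, $H_4\to E_8$ and $I_2(m)\to A_{m-1}$ are injective and homogeneous. Each comes from a surjection of graphs and sends $w_J$ to the longest element for the preimage of $J$. If $J$ is connected, every component of its preimage maps onto $J$. For $H_3\to D_6$ the fibres are $\{1,5\}$, $\{2,4\}$, $\{3,6\}$.

\subsection{Weights}\label{weights}
Take simple roots $\alpha_k$ of squared length $2$, with dual basis $\om_k$. The monoid acts on vectors: $s_k\star\nu=s_k\nu$ if $(\nu,\alpha_k)>0$, and $s_k\star\nu=\nu$ otherwise. We have $x\star\om_k=x\om_k$, and $w_J\star\nu$ is the $J$-antidominant point of $W_J\nu$. Also, $x\om_k=\wo\om_k$ if and only if $k\notin\supp(\wo x)$.

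If $M$ is irreducible, then $(\om_k,\om_l)>0$ for all $k,l$. Pairing with $\om_l$ for $l\notin\supp x$ shows that
\begin{equation}\label{full}
x\om_k=\wo\om_k\implies\supp x=I .
\end{equation}

In type $A_{n-1}$ we identify $\om_k$ with the word $1^k0^{n-k}$. A connected set $C=[p,q-1]$ has \emph{window} $[p,q]$, and $w_C$ pushes the ones in this window to its right end. In type $D_n$ we use the usual coordinates, and call $n-1$ and $n$ the \emph{spin} vertices.

Put $d_L(k,l)=(\om_k-w_L\om_k,\om_l)$. This symmetric function vanishes unless $k,l$ lie in one component of $L$, and it depends only on that component. The tables in \cite{Bou} give
\[
\begin{array}{ll}
A_{n-1}:&d(k,l)=\min(k,l,n-k,n-l);\\
D_n:&d(k,k)=2k\text{ for }k\le n-2,\quad d(k,k)=\lfloor n/2\rfloor\text{ for spin }k;\\
E_6,E_7,E_8:&(d(k,k))_k=(2,4,6,12,6,2),\ (4,7,12,24,15,8,3),\ (8,16,28,60,40,24,12,4).
\end{array}
\]

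\section{General properties of injective homomorphisms}

\subsection{The injectivity criterion}
\begin{proof}[Proof of Theorem~\ref{crit}]
Necessity is clear. Suppose that $\phi(x)\le\phi(y)$ but $x\not\le y$, and put $z=x^{-1}\wo'$. By \eqref{dual}, $x\star z=\wo'\ne y\star z$. So $y\star z\le\wo's'_i$ for some $i$, and
\[
\phi(\wo')=\phi(x)\star\phi(z)\le\phi(y)\star\phi(z)\le\phi(\wo's'_i)\le\phi(\wo').
\]
Thus the stated condition makes $\phi$ an order embedding.
\end{proof}

We say that $\phi$ \emph{detects} $i$ if $\phi(\wo's'_i)\ne\phi(\wo')$. For fully supported $\phi$ this means that the \emph{defect} $u_i=\wo\phi(\wo's'_i)$ is not $1$. A vertex is \emph{private of colour $i$} if it lies in $K_i$ and in no other $K_j$. Acting on a vector by $\phi(s'_i)$ is a \emph{step of colour $i$}. Steps are always listed in the order in which they are performed.

\begin{lemma}\label{det}
Let $\phi$ be fully supported and detect $i$. Let $k$ be a right descent of $u_i$.
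\begin{enumerate}
\item[(a)] The vertex $k$ is private of colour $i$, and $k^*\in K_{i^*}$.
\item[(b)] The restriction of $\phi$ to any subset of $I'$ containing $i$ detects $i$.
\item[(c)] If $i$ is a leaf with neighbour $j$, then the restriction to $I'\setminus\{i\}$ detects $j$.
\item[(d)] Apply to $\om_k$ the steps given by a reduced word of the shortest element of $\wo'W_{I'\setminus\{i\}}$. Then every step moves the vector. In particular, all $K_j$ are non-empty if $M'$ is irreducible.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Every $j\ne i$ is a right descent of $\wo's'_i$. So $K_j$ consists of right descents of $\phi(\wo's'_i)$, and $k\notin K_j$. Next, $w_{K_{i^*}}\star\phi(\wo's'_i)=\wo$, so \eqref{dual} gives $u_i\le\wo w_{K_{i^*}}\wo$.

(b) For $i\in J'$ we have $\wo's'_i=(\wo'w_{J'})\star(w_{J'}s'_i)$ and $\wo'=(\wo'w_{J'})\star w_{J'}$.

For (c) and (d), put $J'=I'\setminus\{i\}$. An element other than $\wo'$ whose right descents include $J'$ lies below $\wo's'_i$.

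(c) Let $x=w_{J'}\star s'_i\star w_{J'}$ and $y=(w_{J'}s'_j)\star s'_i\star w_{J'}$. Then $y<x$, since $y\le x$ and $y\om'_i=w_{J'}s'_js'_i\om'_i\ne x\om'_i$. For $z=\wo'x^{-1}$ we get $z\star x=\wo'$ and $z\star y\le\wo's'_i$. Hence $\phi(x)\ne\phi(y)$, which proves (c).

(d) If a step were trivial, deleting it would give an element $z$ with $\phi(z)\om_k=\wo\om_k$ and $z\star w_{J'}\ne\wo'$. Then $z\le\wo's'_i$, so $k\notin\supp u_i$, a contradiction. The last claim follows from \eqref{full}.
\end{proof}

\subsection{Pieces and cores}
A \emph{piece of colour $i$} is a connected component of $K_i$.

\begin{lemma}\label{sub}
Any subfamily of the pieces of a homomorphism defines a homomorphism.
\end{lemma}
\begin{proof}
Let $J\subset K_i$ and $K\subset K_j$ be the unions of the retained pieces. Apply $p_{J\cup K}$ to the relation for $i,j$. We have $K_i\cap(J\cup K)=J\cup D$, with $D\subset K$ orthogonal to $J$. Likewise $K_j\cap(J\cup K)=K\cup D'$, with $D'\subset J$ orthogonal to $K$. The factor $w_D$ commutes with $w_J$ and $w_{D'}$ and is absorbed by $w_K$. So it can be deleted, and similarly for $w_{D'}$.
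\end{proof}

A homomorphism is \emph{reduced} if no piece is contained in another. A \emph{core} $\phi_0$ of $\phi$ is obtained by keeping the pieces that are maximal under inclusion, one for each maximal set. It is reduced, has the same support as $\phi$, and satisfies $\phi_0(w)\le\phi(w)$. Hence \emph{a core detects every vertex that $\phi$ detects}. Composition with an unfolding preserves reducedness, cores and detected vertices.

A \emph{track} is either a path in $\Gamma$, or the walk $1,\dots,n-2,y,n-2,\dots,1$ in a subgraph of type $D_n$, where $y$ is a spin vertex.

\begin{lemma}\label{alt}
A track in the graph on $K_i\cup K_j$ has no subsequence of $m'_{ij}$ vertices lying alternately in $K_i\setminus K_j$ and $K_j\setminus K_i$.
\end{lemma}
\begin{proof}
Let $x$ be the product along the path, or $s_1\cdots s_{n-2}s_{n-1}s_ns_{n-2}\cdots s_1$ in the second case. Every reduced word of $x$ contains the track. Since $x\le w_{K_i\cup K_j}$, some reduced word of $x$ splits into $m'_{ij}$ consecutive factors with letters alternately in $K_i$ and $K_j$. We may prescribe the first colour. Choosing it opposite to the first colour of the subsequence gives a contradiction.
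\end{proof}

Two pieces \emph{cross} if they are neither nested nor orthogonal. By Lemmas~\ref{sub} and~\ref{alt}, crossing pieces have adjacent colours. Let $\phi$ be reduced with connected support, and let $T$ be the graph whose vertices are the pieces and whose edges are the crossing pairs.

\begin{lemma}\label{tree}
The graph $T$ is a tree. It contains no path made of $m'_{ij}$ pieces of colours $i,j$.
\end{lemma}
\begin{proof}
It is connected because the support is, and bipartite because $\Gamma'$ is. In a shortest cycle, non-consecutive pieces would be orthogonal, and this would produce a cycle in $\Gamma$. Given a path $C_1,\dots,C_m$ of colours $i,j$, discard all other pieces. A path in $\Gamma$ from $C_1\setminus C_2$ to $C_m\setminus C_{m-1}$ meets a private vertex of each $C_t$, in order. Now apply Lemma~\ref{alt}.
\end{proof}

\section{Domains of rank two}

In this section $M$ is irreducible and simply laced. An \emph{$m$-pair} is a pair $(J,K)$ of proper subsets of $I$ defining a reduced fully supported homomorphism from $H(I_2(m))$. Each of its pieces contains a private vertex.

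\begin{lemma}\label{test}
\textup{(a)} We have $w_J\star y\star w_L=\wo$ if and only if $(y\om_k,\om_l)=(\wo\om_k,\om_l)$ for all $k\notin L$, $l\notin J$.

\textup{(b)} We have $w_J\star w_K\star w_J=\wo$ if and only if $d_K(k,l)=d_I(k,l)$ for all $k,l\notin J$. For proper $K$, this fails if some $k\notin J$ satisfies $k^*=k$.

\textup{(c)} If $l$ is a private vertex of a piece $C$ of a $4$-pair, then $d_I(l,l)\le d_C(l,l)+d_C(l,l^*)$.
\end{lemma}
\begin{proof}
(a) Put $x=w_J\star y\star w_L$. The right descents of $\wo x$ lie outside $L$. So $x=\wo$ if and only if $x\om_k=\wo\om_k$ for all $k\notin L$. Both vectors are $J$-antidominant, and their difference $\beta$ is a non-negative combination of simple roots. The stated condition says that $\beta$ is supported on $J$. In that case $(x\om_k+\wo\om_k,\beta)=0$ forces both vectors to be orthogonal to $\beta$, so $\beta=0$.

(b) The first claim is a special case of (a). If $k^*=k$, then $d_K(k,k)=d_I(k,k)$ means $w_K\om_k=-\om_k$, contrary to \eqref{full}.

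(c) Let $C\subset K$, and put $\nu=w_J\star w_K\om_l$. Then $\nu\in W_K\wo\om_l=-W_K\om_{l^*}$. Hence $(w_K\om_l,\om_l)=(\nu,\om_l)\le-(w_K\om_{l^*},\om_l)$, which is the claim.
\end{proof}

\begin{proposition}\label{three}
The $3$-pairs are \textup{(I)} with $r=2$ and the pair $([1,5],[2,6])$ in $E_6$. All of them are injective.
\end{proposition}
\begin{proof}
By Lemma~\ref{tree}, $J$ and $K$ are connected. By Lemma~\ref{test}(b), the opposition moves every private vertex. So $M$ is of type $A$, $D_n$ with $n$ odd, or $E_6$.

In type $A$ with blocks $(a,b,a')$, Lemma~\ref{test}(b) shows that $w_J\star w_K\star w_J=\wo$ if and only if $a'\le b$. The other order gives $a\le b$. In $D_n$, $n\ge5$, both sets would be paths omitting a spin vertex, and $1\ne\lfloor n/2\rfloor$. In $E_6$ we may assume $1\notin K$ and $6\notin J$. Then $d_J(1,1)=d_K(6,6)=2$ forces the stated pair, and this pair passes the test. Injectivity follows from Theorem~\ref{crit}, since a crossing pair is not a $2$-pair.
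\end{proof}

\begin{proposition}\label{four}
Up to order and diagram automorphisms, the $4$-pairs are the following.
\begin{enumerate}
\item[(A2)] Type $A$, two pieces, blocks $(a,b,a')$ with $\min(a,a')\le b$.
\item[(A3)] Type $A$, three pieces, given by \textup{(II)} with $r=2$.
\item[(D)] Type $D_n$, $J=[1,a+b-1]$, $K=[a+1,n]$, $n-a\ge3$. Here either $n>a+b$ and $a\le b$, or $n=a+b$ and $a\le2\lfloor b/2\rfloor$.
\item[(E)] The $3$-pair in $E_6$, and the five pairs $B_2\to E_n$ in \textup{(V)}.
\end{enumerate}
The non-injective ones are \textup{(A2)}, the $3$-pair in $E_6$, and \textup{(D)} with $n=a+b$, $a=1$, $b$ even.
\end{proposition}
\begin{proof}
By Lemma~\ref{tree}, $T$ is a star. We apply Lemma~\ref{test}(a) with $y=w_K\star w_J$.

\emph{Type $A$.} There are two or three pieces. Consider two pieces. If $\min(a,a')\le b$, a triple product equals $\wo$, so we have a non-injective $4$-pair. Otherwise $y\om_a$ has at most $b$ ones in the last block, whereas $\wo\om_a$ has $\min(a,a')>b$ of them.

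Consider three pieces, with blocks $(a,b,e,b',a')$. Let $k\le a$ and $a+b\le l\le a+b+e$. The number of ones to the right of position $l$ is $\min(k,b,n-a'-l)$ in $y\om_k$, and $\min(k,n-l)$ in $\wo\om_k$. If $a\le\min(b,b')$, both numbers equal $k$. Otherwise they differ for $k=\min(b,b')+1$ and $l=a+b+e$. By symmetry we obtain (A3).

These pairs are injective by Lemma~\ref{test}(b). Indeed, $d_J(1,n-1)=0<d_I(1,n-1)$. Also, we may assume $k=a+b\le n/2$, and then $d_K(k,k)\le b<d_I(k,k)$.

\emph{Type $D_n$.} A pair invariant under the exchange of the spin vertices comes from $B_{n-1}$. It therefore corresponds to a symmetric pair in $A_{2n-3}$, which must be (A3) with $a=a'$, $b=b'$ and $e$ even. This gives (D) with $n>a+b$, and these pairs are injective.

Suppose that $x<z\le n-2$ are private, with $x\in J$ and $z\in K$. By Lemma~\ref{alt}, $J$ has no private vertex beyond $z$. So $J$ contains no spin vertex, and the pair is invariant. In a non-invariant pair we may therefore assume $[1,n-2]\subset J$, and then $J=[1,n-1]$. The set $K$ is connected, since $n$ is its only private vertex.

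If $n-1\notin K$, then $K$ is a path ending at $n$, and Lemma~\ref{test}(c) forces $n=4$. Triality carries the three resulting pairs to pairs of the form (D). Otherwise $K=[a+1,n]$ with $b=n-a\ge3$. The group $W_K$ can negate up to $2\lfloor b/2\rfloor$ coordinates of $\om_n=\frac12(1^n)$. For $k\le a$, the number $(y\om_k,\om_n)$ is the least pairing between $W_J\om_k$ and $W_K\om_n$. It equals the required value $-k/2$ exactly when $k\le2\lfloor b/2\rfloor$. Since $1^*=1$, Lemma~\ref{test}(b) shows that the pair is injective exactly when $\lfloor b/2\rfloor<\lfloor n/2\rfloor$.

\emph{Type $E$.} If a piece $C$ is a path, then $d_C(l,l')\le(|C|+1)/2$, and $d_C(l,l')\le1$ when $l$ is an end of $C$. Compare this with \S\ref{weights} and Lemma~\ref{test}(c). No piece in $E_7$ or $E_8$ is a path, and the only possible path in $E_6$ is $I\setminus\{2\}$.

In $E_n$, $n=7,8$, the piece containing $n$ is therefore $[2,n]$. There is one other piece, namely $[1,t]$ with $t\ge5$. In $E_8$ the inequality $d_C(1,1)\ge4$ forces $t=7$. In $E_6$, either the pieces are $[1,5]$ and $[2,6]$, or one is $I\setminus\{2\}$ and the other contains $[2,5]$.

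For existence it suffices to treat the smallest pair $(X,Y)$ in each type, namely
\[
(I\setminus\{2\},[2,5]),\qquad([2,7],[1,5]),\qquad([1,7],[2,8]).
\]
Here $X$ omits only the vertex $k$ for which $\om_k$ is the highest root $\theta$, and $d_Y(k,k)=2$. So $w_Y\theta$ is a root of the subsystem $X$, and $w_X\star w_Y\theta=-\theta_X$, where $\theta_X$ is its highest root. The coefficients of $\theta_X$ and $\theta$ outside $Y$ agree; they are $(1,1)$, $(2,1)$ and $2$. Now Lemma~\ref{test}(a) applies.

Injectivity follows from Lemma~\ref{test}(b). In $E_7$ and $E_8$ the opposition is trivial. In $E_6$ we use $2^*=2$ and $d_X(1,1)=1<2$.
\end{proof}

\section{Domains of higher rank}

This section is devoted to the following statement.

\begin{proposition}\label{high}
Let $M'$ be irreducible of rank $r\ge3$, and let $M$ be irreducible and simply laced. A reduced fully supported homomorphism that detects $1$ is, up to diagram automorphisms, an isomorphism, one of \textup{(I)--(V)}, or \textup{(IV$'$)}.
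\end{proposition}

All colours occur, by Lemma~\ref{det}(d). By Lemma~\ref{tree}, if $m'_{ij}=3$, then a piece of colour $i$ is crossed by at most one piece of colour $j$. Hence deleting a leaf of $\Gamma'$ on an unlabelled edge only removes leaves of $T$, and the support stays connected.

\subsection{From simply laced types}
Let $C,C'$ be crossing pieces whose colours are joined by an unlabelled edge. They form a $3$-pair on their union. Let $X$ be a set orthogonal to $C'$. Proposition~\ref{three} leaves two possibilities.
\begin{enumerate}
\item[(P1)] $C$ is a path, which $C'$ prolongs at one end. The set $X$ avoids the first $b\ge(|C|+1)/2$ vertices of $C$ from that end, where $b$ is the middle block of the pair. That end lies in $C'$ unless $|C|=1$, in which case $|C'|=1$.
\item[(P2)] $C\cup C'$ is of type $E_6$, $C$ is of type $D_5$, and $X\cap C=\emptyset$.
\end{enumerate}

\begin{lemma}\label{string}
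A subtree of $T$ with at least two pieces, all of whose edges lie over unlabelled edges, has pairwise distinct colours. It is the $3$-pair in $E_6$, or consists of singletons, or has the form \textup{(I)}.
\end{lemma}
\begin{proof}
Its paths map to non-backtracking walks in the tree $\Gamma'$, so the colours are distinct. Let $C'$ and $C''$ both cross $C$; they are orthogonal. Case (P2) is impossible, since $C''$ would have to meet $C$. If $|C|=1$, singletons propagate through the subtree. Otherwise $C'$ and $C''$ contain different ends of $C$, so there is no third neighbour. Their middle blocks satisfy $b+b'-1\le|C|$. Hence $b=b'=(|C|+1)/2$.
\end{proof}

This proves Proposition~\ref{high} for simply laced $M'$.

\subsection{From types $B$ and $F$}
The two colours on the edge labelled $4$ form a $4$-pair $(J,K)$ on a connected set $L$. Normalize it as in Proposition~\ref{four}.

\begin{lemma}\label{attach}
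Suppose that a piece $C$ of this pair is crossed by a piece $C'$ of a third colour. Then one of the following holds.
\begin{enumerate}
\item[(i)] $L$ is a path, $C$ is an outer piece, and $C'$ prolongs $L$. In case \textup{(A3)} the two blocks of $C$ are equal.
\item[(ii)] The pair is \textup{(D)} with $a=b$, $C=J$, and $C'$ prolongs $L$ at the vertex $1$.
\item[(iii)] $C=K$, and either $L=A_3$ with $K=\{2\}$, or $L\in\{D_4,D_6\}$ with $J=\{1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The piece $C'$ is orthogonal to the other colour of the pair. In case (P2), $C$ is of type $D_5$ and disjoint from that colour. This happens only for $D_6$ in (iii).

Assume (P1). Both ends of the middle piece of (A3) lie in or next to $J$. So if $C$ is that piece, then $|C|=1$ and $L=A_3$. If $C$ is an outer piece with blocks $(a,b)$, or is $J$ in (D), then $C'$ is attached at its outer end and $a\ge b$. This gives (i) and (ii). In (D), $K$ is a path only if $|K|=3$. Its middle vertex must then avoid $J$, so $a=b=1$ and $n=4$. In (E), the only path has just one vertex at each end outside the other piece, which is too few.
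\end{proof}

\begin{lemma}\label{once}
Suppose that $\Gamma$ is a path. In the process of Lemma~\ref{det}(d) for $i=1$, the piece containing $k$ acts non-trivially only in the first step.
\end{lemma}
\begin{proof}
We may assume that it is the leftmost piece, with blocks $(a,b)$. Then $k\le a\le b$. The first step moves all ones to the right end of the block $b$. The only other window meeting this block belongs to a piece of colour $2$ and contains the whole block. So the ones in it always stay at its right end.
\end{proof}

Let $M'=B_r$. Some piece $C$ of colour $r-1$ is joined to colour $1$ by a chain as in Lemma~\ref{string}. Apply Lemma~\ref{attach} to it.

Case (ii) gives (III), (IV) or (IV$'$). In case (iii), $L=A_3$ gives (III) with $b=c=1$. After triality, $L=D_4$ gives (IV) or (IV$'$) with $b=2$. Finally $L=D_6$ gives $B_3\to E_7$.

In case (i), $\Gamma$ is a path. The word in Lemma~\ref{det}(d) is $1,2,\dots,r,\dots,2,1$, so by Lemma~\ref{once} there are two pieces of colour $1$. Thus the pair is (A3), with $a=b$ and $a'=b'$. Since $\max(a,a')\le\min(b,b')$, we get $b=b'$. This is (II).

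Let $M'=F_4$. By Lemma~\ref{det}(b), the preceding result applies to the colours $1,2,3$; in particular the pair is not (A2). Lemma~\ref{attach} applies to a piece of colour $2$ and to a piece of colour $3$, so one of them falls under (iii).

If $L=A_3$, all pieces are singletons, and we get the unfolding to $E_6$ unless only one end of $L$ is prolonged. In that event the two ends have colour $3$, $M=D_5$, and $K_1$ is a spin vertex. This contradicts Lemma~\ref{det}(a).

If $L=D_4$, then $K$ is prolonged by a piece with blocks $(a,2)$. For $a=2$ we get $F_4\to E_7$. For $a=1$ we get $M=E_6$ with $\{K_1,K_4\}=\{\{1\},\{5,6\}\}$, again contradicting Lemma~\ref{det}(a).

If $L=D_6$, we get $F_4\to E_8$.

\subsection{From type $H$}
Let $M'=H_3$. The colours $2,3$ form a $5$-pair on a connected set $L$. In this subsection ``private'' refers to that pair.

By Lemma~\ref{det}(c) the pair detects $2$. It also detects $3$, because $w_{\{2,3\}}s'_2$ and $w_{\{2,3\}}s'_3$ are mutually inverse. By Lemma~\ref{det}(a), each colour has a private vertex moved by the opposition of $L$. So $L$ is a path, or $E_6$, or $D_n$ with $n\ge5$ odd and with spin vertices that are private of different colours.

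Let $C$ be a piece of colour $2$ crossed by a piece $C'$ of colour $1$. Case (P2) cannot occur. If $L=D_n$, then $C$ would contain both spin vertices. If $L=E_6$, then the vertex of $L\setminus C$ would be adjacent to $C'$. So (P1) holds. Let $x$ be the end of $C$ at which $C'$ is attached.

\emph{Case $L=E_6$.} Since $\Gamma$ is of finite type, we may assume $x=6$. If $C=\{6\}$, then $5$ and $6$ are private of different colours. Otherwise $5$ is private of colour $2$, and one of $2,3,4$ is adjacent to $C$ and so is private of colour $3$.

Hence, for some $y\in\{2,3,4,6\}$, both five-fold alternating products of $w_{L\setminus\{5\}}$ and $w_{L\setminus\{y\}}$ equal $w_L$. Apply \eqref{len} with $Z=L\setminus\{5,y\}$. For $y=2,3,4,6$, one of the two products has length at most $35,35,23,33$ respectively. But $\ell(w_L)=36$.

\emph{Case $L=D_n$.} Suppose that some $j\in[3,n-2]$ is private. Call its colour $J$ and the other colour $K$, with $n\in K\setminus J$ and $n-1\in J\setminus K$. Perform the steps $K,J,K,J,K$ on $\om_j=(1^j,0^{n-j})$. The first is trivial, and the steps $J$ only permute coordinates. The third creates at most two negative entries, since $W_K$ permutes $e_1,\dots,e_{n-1},-e_n$. The last preserves $(\,\cdot\,,\om_j)$. So this pairing ends at a value at least $-2$, whereas it must reach $-j$. Hence $[3,n-2]\subset K_2\cap K_3$.

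Say $n-1$ has colour $2$. The vertex $x$ is a leaf of $L$. If $n-1\in C$, then $C\supset[3,n-1]$, and (P1) makes $n-2$ or $3$ private, which is impossible. So $C=\{1\}$, and $2$ is private of colour $3$. Now the subsequence $1,2,n-1,2,1$ contradicts Lemma~\ref{alt}.

\emph{Case $L=A_{n-1}$, and $C$ can be chosen with $x$ not an end of $L$.} Then $x$ has a neighbour in $K_3$, so $C=\{x\}$. Each $l\in\{x-1,x,x+1\}$ is private and is an end of its piece. A step therefore moves at most one $1$ across $l$. One of the two five-fold products has only two steps of the colour of $l$, so $\min(l,n-l)\le2$. This holds for three consecutive $l$, so $n\le5$.

For $n=4$ we would have a $4$-pair, which does not detect $2$. So $n=5$, and we may take $x=2$. If there is only one piece of colour $1$, then $M=D_5$ and $K_1$ is a spin vertex, contradicting Lemma~\ref{det}(a). Otherwise $\{4\}$ is a second piece of colour $2$, and we obtain the unfolding $H_3\to D_6$.

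\emph{The remaining case.} Here $\Gamma$ is a path. Apply the word $1,2,3,2,3,1,2,3,2,1$ of Lemma~\ref{det}(d) to $\om_k$, with $k$ in the leftmost piece. Let $\nu_t$ be the result of $t$ steps.

By Lemma~\ref{once}, steps $6$ and $10$ are performed by a second piece of colour $1$, at the right end. Let its blocks be $(b',a')$, and let those of the neighbouring piece be $(c',b')$. Then $a',c'\le b'$, and steps of colour $3$ do not touch the block $b'$.

A step of colour $3$ would fix $\nu_1$, so $\nu_5=w_L\star\nu_1$. That is, the ones of $\nu_5$ fill the last $k$ positions of the window of $L$. If $k\le b'+c'$, then $\nu_7$ is again $L$-antidominant, and step $8$ is trivial. So $k>b'+c'$.

The block $b'$ is then full in $\nu_5$, and hence in $\nu_4$. All its ones came from the block $c'$ in step $4$, so $c'=b'\ge a'$. Now step $6$ fills the block $a'$, and step $7$ refills the block $b'$. So step $10$ is trivial, a contradiction.

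\smallskip
Finally let $M'=H_4$. By Lemma~\ref{det}(c) and the above, the colours $2,3,4$ give the unfolding to $D_6$. The pieces of colour $1$ are singletons attached to one or both vertices of colour $2$. So $M$ is $D_7$, $E_7$ or $E_8$.

For a bipartition of an irreducible Coxeter graph with Coxeter number $h$, the alternating product of the two longest elements with $h$ factors is reduced and equals $\wo$ \cite[V, \S6, Exercise 2]{Bou}. In $H_4$ we have $h=30$, and one of the products with $29$ factors lies below $\wo's'_1$. Its image is not $\wo$, so $h(M)\ge30$. Hence $M=E_8$, and $\phi$ is the unfolding. This completes the proof of Proposition~\ref{high}.\qed

\section{Classification of injective homomorphisms}

\subsection{Injectivity of the families}
\begin{proposition}\label{inj}
The assignments \textup{(I)--(V)} define injective homomorphisms. The assignments \textup{(IV$'$)} define a homomorphism which detects every vertex except $r$.
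\end{proposition}
\begin{proof}
The family (III) and the pair $B_2\to F_4$ reduce by unfolding to (II) and to $B_2\to E_6$. The unfoldings in (V) are known to be injective. In all other cases, non-adjacent colours are orthogonal, and adjacent colours form pairs from Propositions~\ref{three} and~\ref{four} on each component of their union. So we have homomorphisms, and those propositions settle $r=2$. Let $r\ge3$.

For the three remaining entries of (V), apply \eqref{len} to the image of a reduced word of $\wo'$:
\[
\begin{array}{lll}
B_3\to E_7:&Z=[2,5],&12+6\cdot8+3\cdot1=63;\\
F_4\to E_7:&Z=\{2,5,7\},&3+12\cdot1+12\cdot4=63;\\
F_4\to E_8:&Z=[2,5],&12+12\cdot1+12\cdot8=120.
\end{array}
\]
The bound equals $\ell(\wo)$, and every letter contributes positively. Deleting the last letter gives $\ell(\phi(\wo's'_i))<\ell(\wo)$, so Theorem~\ref{crit} applies.

For (I), (II), (IV) and (IV$'$), let $\Phi$ be the member of the family with $a=a'=b$, on $N$ positions. Put $p=b-a$ and $q=b-a'$. Then $\phi=p_L\circ\Phi$, where $L$ has window $[p+1,N-q]$ in type $A$, and $L=[p+1,N]$ in type $D$. So $\phi$ detects $i$ if and only if $w_L\not\le\Phi(\wo's'_i)$.

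Put $k=ib$. In type $A$, let $f(x)$ be the number of ones among the first $N-k$ entries of $x\om_k$. In type $D$, let it be the number of non-negative entries among the first $k$. Going up in the Bruhat order by a reflection either moves a larger entry to the right or decreases two entries. Hence $f$ is non-increasing.

Under $\Phi$, the vector $\om_k$ stays constant on blocks, and the blocks move as the coordinates of $\om'_i$ move under $H(M')$. In (II) the middle block stays empty, because its two neighbours are never both full. It follows that $f(\Phi(\wo's'_i))=b$.

On the other hand, $f(w_L)\le\max(p,q)<b$ in type $A$. In type $D$ we have $f(w_L)=p<b$ for $i<r$, and $f(w_L)=2\lceil p/2\rceil$ for $i=r$. The last number is less than $b$ when $a\ge2$. This proves all the asserted detections.

In (IV$'$), apply to $\om_n$ the runs of steps $r,r-1,\dots,t$ for $t=1,\dots,r-1$. Together they form a reduced word of the shortest element of $\wo's'_rW_{[1,r-1]}$. After run $t$, exactly the first $tb$ coordinates are negative. Since $(r-1)b=n-1$, we end at $\wo\om_n$. So $n\notin\supp u_r$. As $n$ is the only private vertex of colour $r$, we conclude that $u_r=1$.
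\end{proof}

\subsection{Decorations}
\begin{proposition}\label{dec}
Let $M$ and $M'$ be irreducible, and let $\phi$ be fully supported with core $\phi_0$. Suppose that $r=2$, or that $r\ge3$ and $\phi$ detects $1$. Then $\phi$ is a decoration of $\phi_0$. Moreover, every decoration of $\phi_0$ detects the same vertices as $\phi_0$.
\end{proposition}
\begin{proof}
A vertex lies outside $Z(\phi_0)$ exactly when it is adjacent to some piece of $\phi_0$ that does not contain it. We show that no discarded piece $D$ contains such a vertex. By Lemma~\ref{sub}, the discarded pieces then define $\delta$. After unfolding, we may assume that $M$ is simply laced.

Suppose that $D$, of colour $j$, contains a vertex adjacent to and outside a core piece $C$ of colour $i$. Let $C'\supset D$ be a core piece, of colour $l\ne j$. Both $D$ and $C'$ cross $C$, so $j,i,l$ is a path in $\Gamma'$. Thus $r\ge3$, and every core of $\phi$ is described by Proposition~\ref{high}. In each of these cores, $C$ is also crossed by a core piece of colour $j$.

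If $m'_{ij}=3$, this contradicts Lemma~\ref{tree}.

If $m'_{ij}=4$, the core pieces of colours $i,j$ form a $4$-pair which either has three pieces or is of type $D$. The piece $C'$ is orthogonal to all of them except $C$. So adding $D$ gives another $4$-pair, which either has four pieces, or has three and is not of type $A$. Both are excluded by Proposition~\ref{four}.

If $m'_{ij}=5$, all core pieces are singletons, so $D=C'$. Keeping $D$ instead of $C'$ gives a core with three pieces of colour $j$, contrary to Proposition~\ref{high}.

For the last claim, let $k\in Z(\phi_0)$. Then $s_k$ commutes with all $\phi_0(s'_i)$ and is absorbed by one of them. So $\phi_0(w)\star\delta(w)=\phi_0(w)$ whenever $w$ has full support. By \eqref{full}, this applies to every $\wo's'_i$.
\end{proof}

\subsection{Proofs of Theorems~\ref{main} and~\ref{red}}
The homomorphisms in Theorem~\ref{main} are injective by Theorem~\ref{crit} and Propositions~\ref{inj} and~\ref{dec}.

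Conversely, let $\phi$ be injective and fully supported. Its core is injective, so all colours occur in the connected graph $T$, and $M'$ is irreducible. By Proposition~\ref{dec} we may assume that $\phi$ is reduced. For simply laced $M$, Propositions~\ref{three}, \ref{four}, \ref{high} and~\ref{inj} finish the proof.

Let $M$ be non-simply laced. Every colour has a private vertex, so $|I'|\le|I|$. In case of equality all $K_i$ are singletons, and injectivity in rank two makes $\phi$ an isomorphism. Otherwise we unfold $M$ and look for members of the list in which every $K_i$ is a union of fibres.

For $B_n\to A_{2n-1}$, these are the symmetric members of (II), which give (III). For $F_4\to E_6$, the only one is $(I\setminus\{2\},[2,5])$. For $H_4\to E_8$, the only candidate is $([1,7],[2,8])$, whose sets have odd size. For $H_3\to D_6$, the candidates are the pairs (D), in which the proper set $K\supset[3,6]$ meets every fibre. This proves Theorem~\ref{main}.

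For Theorem~\ref{red}, note that $\phi$ detects $i$ if and only if some $\phi_s$ does. Suppose that $\phi_s$ detects $1$. By Propositions~\ref{high}, \ref{inj} and~\ref{dec}, applied after unfolding if necessary, $\phi_s$ is either injective or a decoration of (IV$'$). In the second case it detects exactly the vertices other than $r$. Now apply Theorem~\ref{crit}.\qed

\section{Injective parabolic homomorphisms}

We prove Theorem~\ref{parab}. The homomorphisms listed there are parabolic by \cite[Theorem 1.2]{BGL} and the results quoted before Conjecture 1.3 in that paper, since parabolicity is preserved by composition.

Conversely, let $\phi$ be injective and parabolic. For each restriction of rank two, the defects have the form $w_X$. The same holds for the pairs formed by the core, since decorations are absorbed. The support of $w_X$ is its descent set. So, by Lemma~\ref{det}(a), \emph{the support of each defect consists of private vertices of its own colour}. The property of having the form $w_X$ is preserved and reflected by unfoldings. It therefore suffices to examine the pairs in types $A$ and $E$, and (D) with $n=a+b$.

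\emph{Type $A$.} Apply to $\om_{a+1}$ the steps $K,J$ for a $3$-pair, or $K,J,K$ for (A3). Exactly one $1$ reaches the last block. If $a'\ge2$, the corresponding defect therefore has $a+1\in K$ in its support, which is not allowed. So $a'=1$, and symmetrically $a=1$.

In (A3), suppose that $b>b'$, and apply $J,K,J$ to $\om_{b'+1}$. Only $b'$ ones reach the last two blocks. So the other defect has $b'+1\in J$ in its support, which is not allowed either. By symmetry $b=b'$. Sorting the sequence $1,\dots,n$ by $J,K,J$ now shows that this defect is the transposition of $b+1$ and $n-b$. It has the form $w_X$ only if $e\le1$.

\emph{The pairs \textup{(D)} with $n=a+b$.} The steps $K,J$ send $\om_{a+1}$ to $(-1,0,\dots,0,1^a)$, and a further step $K$ does not change the first $a$ entries. If $a\ge2$, the defect has $a+1\in K$ in its support. So $a=1$, and $n$ is even by Proposition~\ref{four}.

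\emph{Type $E$.} One colour has a single private vertex: $1$ for the $3$-pair, $2$ for the $4$-pairs in $E_6$, and $1$ in $E_7$ and $E_8$. The corresponding product would have to have length $\ell(\wo)-1$, that is, $35,35,62,119$. Apply \eqref{len} with $Z=[2,5],[3,6],[2,6],[2,7]$ respectively. It bounds these lengths by $28,30,56,87$, so none of these pairs occurs.

In rank two we are left with the cores stated in the theorem. In higher rank, the first $3$-pair of (I)--(IV) has blocks $(a,b,b)$, so $b=1$. This excludes (IV). The $4$-pair then forces $e\le1$ in (II), and in (III) it forces $c=0$ for $B_n$ and $c=1$ for $D_n$. These homomorphisms are homogeneous. The three entries of rank at least three in the table of (V) contain either the $3$-pair in $E_6$ or the one with blocks $(2,2,2)$, so they are excluded.

For all surviving cores, $Z(\phi_0)\subset\bigcap_iK_i$. Hence $\phi=\phi_0$.\qed

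\section{Concluding remarks}\label{concl}

The blocks $(1,1,0,2,1)$ in (II) give an injective homomorphism $B_2\to A_4$ with $K_1=\{1,3,4\}$ and $K_2=\{2,3\}$. This pair appears, for another purpose, in a remark in \cite[\S3.1]{BGL}. It is reduced and is not homogeneous. It also has no proper factorization into injective fully supported homomorphisms. Indeed, by Theorem~\ref{main} no monoid of rank three embeds in $H(A_4)$ with full support, and an intermediate monoid of rank two or four makes one factor an isomorphism. So it is a counterexample to part (b) of the conjecture in \cite[\S5.4]{BGL}.

The exception in Theorem~\ref{red} does occur. The sets $\{1\},\{2\},[3,5]$ define a non-injective homomorphism $B_3\to A_5$. It detects $3$: a reduced word of $\wo's'_3$ has two letters $3$, each of which moves at most one $1$ across the vertex $3$, while $\om_3$ requires three. Together with (IV$'$) it embeds $H(B_3)$ in $H(D_5\times A_5)$, and neither component is injective.

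For the domains $I_2(m)$, $m\ge5$, we give no list; there Theorem~\ref{crit} reduces to the numerical criterion of \cite[\S3.1]{BGL}. Domains of infinite type and non-injective parabolic homomorphisms are not treated here.

\end{document}
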